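# A Lindeberg theorem for local times, and efficient estimation at a singular point of a diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a stable central limit theorem for high-frequency approximations of local time under a Lindeberg condition. It applies to symmetric Markov processes whose Dirichlet form controls the supremum norm, and it requires no smoothness, scaling or heat kernel estimates. It yields the fluctuations of the number of crossings for diffusions with arbitrary scale and speed. It also solves the open rate problems for sticky Brownian motion and for symmetric stable processes. We then prove local asymptotic mixed normality for the skewness and stickiness of general diffusions, and construct efficient estimators.

## 1. Introduction

A process $X$ is observed at times $0,h,2h,\dots$ in a fixed interval $[0,T]$, and $h\to0$. Statistics built from the observations near a threshold approximate the local time $L$ there. What is the law of the error, and how well can the behaviour of $X$ at the threshold be estimated?

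The basic singular model is
$$dX_t=\sigma(X_t)1_{\{X_t\ne0\}}\,dB_t+\beta\,dL_t,\qquad 1_{\{X_t=0\}}\,dt=\rho\,dL_t. \tag{1}$$
Here $\sigma=\sigma_\pm>0$ on the two half-lines, $|\beta|<1$ is the skewness, $\rho\ge0$ is the stickiness, and $L$ is the symmetric local time at $0$.

### Previous results

* Borodin [5] and Jacod [8] proved mixed normal limits with error $h^{1/4}$, for Brownian motion and for smooth diffusions.
* Mazzonetto [17] extended this to (1) with $\rho=0$, for test functions with a moment of order greater than $3$. She also treated crossings of diffusions with piecewise $C^1$ volatility. See also Robert [18].
* Likelihood theory is available for skew Brownian motion [15, 16].
* For $\rho>0$, Anagnostakis and Mazzonetto [3, 4] proved consistency of local time approximations and of estimators of $(\beta,\rho)$. They state the rates as open.
* For crossings of more general diffusions there are first-order limit theorems of Gikhman, Portenko and Kulik; see [13].
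* For stable processes, Amorino, Jaramillo and Podolskij [2] proved a central limit theorem for the conditional expectation of $L$. They leave the usual kernel statistics with nonzero integral for future research.

### New results

1. **Theorem 1** is a general central limit theorem with a formula for the variance. It covers diffusions with singular speed measures, symmetric Lévy processes with local times, and Brownian motion on the Sierpiński gasket.
2. **Theorem 2** solves the problem of [2] in the symmetric case. It also lowers the moment order in [17] to $1/2$, which is sharp.
3. **Theorem 3** is a central limit theorem for crossings, with no regularity assumption on scale or speed. The ratio of variance to mean stays between two absolute constants.
4. **Theorem 4** gives local asymptotic mixed normality (LAMN) and efficient estimators. It needs no local assumption at a sticky point, and only a doubling condition at a non-sticky point.
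5. **Theorem 5** gives explicit limits for (1) with $\rho>0$. It leads to closed-form efficient estimators of $(\beta,\rho)$.

We use martingale approximation in the spirit of Kipnis and Varadhan [11]. Altmeyer and Chorowski [1] used spectral calculus to bound Riemann-sum errors. Our main observation is that the discrete Green operator and the rescaled continuous one differ by a bounded function of the generator. This bounded operator gives a corrector that is uniformly small and stays localised, which replaces the kernel estimates of [8, 17].

## 2. The general theorem

Let $X$ be a conservative Feller process on a locally compact separable metric space $E$, with its augmented natural filtration. Assume it is symmetric with respect to a Radon measure $m$ of full support. Write $P_t=e^{-tH}$ and $\mathbb E_m=\int m(dx)\,\mathbb E_x$. Let $(\mathcal E,\mathcal D)$ be the Dirichlet form, and put $\mathcal E_\lambda(u)=\mathcal E(u,u)+\lambda\|u\|_2^2$. We assume:

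**(A)** $\mathcal D\subset C_0(E)$ and $\|u\|_\infty^2\le\kappa(\lambda)\mathcal E_\lambda(u)$ for all $\lambda>0$, where $\kappa(\lambda)\to0$ as $\lambda\to\infty$.

For a symmetric Lévy process with exponent $\Psi$, one can take $\kappa(\lambda)=(2\pi)^{-1}\int(\lambda+\Psi)^{-1}$ whenever this is finite. Diffusions are treated in Section 5.

Under (A), points have positive capacity. The resolvent $R_\lambda$ has as its density the reproducing kernel $r_\lambda$ of $\mathcal E_\lambda$, and $0\le r_\lambda\le\kappa(\lambda)$. By the spectral theorem,
$$\|P_tf\|_\infty\le(\kappa(1)/t)^{1/2}\|f\|_2,\qquad t\le1. \tag{2}$$

We use the following standard facts [6, Chapter 5]. A finite measure $\nu$ has a continuous additive functional $A^\nu$ satisfying
$$\mathbb E_xA^\nu_t\le e^{\lambda t}\kappa(\lambda)\nu(E),\qquad \mathbb E_m\Big[f(X_0)\int_0^tf_s(X_s)\,dA_s^\nu\Big]=\int_0^t\nu(f_sP_sf)\,ds. \tag{3}$$
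For a finite signed measure $\nu$ and $w=R_1\nu$, the process
$$M_t=w(X_t)-w(X_0)-\int_0^tw(X_s)\,ds+A_t^\nu \tag{4}$$
is a martingale with $\langle M\rangle=A^\Gamma$, where
$$\Gamma(E)=2\mathcal E(w),\qquad \Gamma(\chi)=2\mathcal E(\chi w,w)-\mathcal E(w^2,\chi)\quad(\chi\in\mathcal D). \tag{5}$$

Fix $o\in E$ and put $L=A^{\delta_o}$. Define
$$d(x)^2=r_1(x,x)+r_1(o,o)-2r_1(x,o),\qquad \psi(z)=\frac1{1-e^{-z}}-\frac1z .$$
The function $\psi$ is continuous on $[0,\infty]$, with values in $[1/2,1]$.

We say that functions $q_h\ge0$ *concentrate* if $m(q_h)=O(h)$ and $m(q_h1_{U^c})=o(h)$ for every neighbourhood $U$ of $o$.

For a measurable functional $F$ of the path on $[0,h]$, let $F^{(k)}$ be its value on the path over $[kh,(k+1)h]$. Put
$$S_t(F)=\sum_{0\le k<\lfloor t/h\rfloor}F^{(k)}.$$
Throughout, $W$ is a Brownian motion independent of $X$. The arrow $\Rightarrow$ denotes stable convergence in law, in the Skorokhod space when applied to processes.

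**Theorem 1.** *Let $F_h$ be such functionals, and let $g_h(x)=\mathbb E_xF_h$. Assume:*

**(C1)** *$\sup_x\mathbb E_xF_h^2\to0$, the functions $x\mapsto\mathbb E_xF_h^2$ concentrate, and $\mathbb E_m[F_h^2;|F_h|>\varepsilon]=o(h)$ for every $\varepsilon>0$.*

**(C2)** *$m(d\,|g_h|)=O(h)$, and $m(|g_h|1_{U^c})=o(h)$ for every neighbourhood $U$ of $o$.*

*Define*
$$c_h=m(g_h)/h,\qquad w_h=R_1(h^{-1}g_hm-c_h\delta_o),\qquad u_h=\psi(hH)g_h+w_h,$$
$$V_h=h^{-1}\mathbb E_m\big[F_h\big(F_h-2c_hL_h+2u_h(X_h)\big)\big]-2c_hw_h(o).$$
*Then $V_h=O(1)$ and $\liminf V_h\ge0$. Along any sequence $h\to0$ on which $V_h\to V$, and for every starting point,*
$$S(F_h)-c_hL\ \Rightarrow\ \sqrt V\,W_L .$$
*If $F_h=f_h(X_0,X_h)$ with $f_h$ symmetric, then also*
$$V_h\ge h^{-1}\mathbb E_m(F_h-c_hL_h)^2+o(1). \tag{6}$$

The hypotheses are preserved under linear combinations, so joint limits follow by the Cramér–Wold device.

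## 3. Proof of Theorem 1

We often omit the index $h$.

### 3.1. Three estimates

For bounded $g\in L^2(m)$, define $v=\psi(hH)g$ at every point by
$$v=g-h^{-1}\int_0^hP_sg\,ds+P_h\psi(hH)g.$$
Iterating gives, for every $n$,
$$v-P_{nh}v=\sum_{k<n}P_{kh}g-\frac1h\int_0^{nh}P_sg\,ds. \tag{7}$$

**Lemma 1.** *If $\|g\|_\infty\to0$ and $\|g\|_2^2=O(h)$, then $\|v\|_\infty\to0$. If $g^2$ concentrates, then so does $v^2$.*

*Proof.* By (7) and (2), $\|v\|_\infty\le2n\|g\|_\infty+Cn^{-1/2}$ whenever $nh\le1$. Let $h\to0$ and then $n\to\infty$.

For the second claim, take $\chi\in C_c(E)$ with $0\le\chi\le1$ and $\chi=1$ near $o$. For $q\ge0$, symmetry gives
$$m((1-\chi)P_tq)\le m((1-\chi)q)+\|P_t\chi-\chi\|_\infty\,m(q). \tag{8}$$
So $P_t$ preserves concentration, uniformly for $t\le Ch$. Since $(P_{kh}g)^2\le P_{kh}g^2$, the claim holds when $\psi(z)$ is replaced by a polynomial in $e^{-z}$. Such polynomials approximate $\psi$ uniformly on $[0,\infty]$. ∎

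**Lemma 2.** *If $q\ge0$, $\|q\|_\infty\to0$ and $m(q)=O(h)$, then*
$$\sup_x\mathbb E_xS_T(q(X_0))\le e^T\kappa(1)\,m(q)/h+o(1).$$

*Proof.* Apply (7) with $g=q$, and use Lemma 1 and (3). ∎

**Lemma 3.** *Let $e_y=r_1(\cdot,y)-r_1(\cdot,o)$. Then $\mathcal E_1(e_y)=d(y)^2$ and $\|e_y\|_2\le d(y)\|e_y\|_1^{1/2}$. Both $d(y)$ and $\|e_y\|_1$ are bounded and tend to $0$ as $y\to o$.*

*Proof.* The reproducing property gives $\mathcal E_1(e_y)=e_y(y)-e_y(o)=d(y)^2$.

Truncating a function to an interval containing $0$ does not increase $\mathcal E_1$. Now $r_1(\cdot,y)$ is the unique minimiser of $\mathcal E_1(u)-2u(y)$, so it takes values in $[0,r_1(y,y)]$. Hence $e_y(o)\le0\le e_y(y)$. Likewise $e_y$ is the unique minimiser of $\mathcal E_1(u)-2(u(y)-u(o))$, so it takes values in $[e_y(o),e_y(y)]$. Thus $\|e_y\|_\infty\le d(y)^2$, which gives the $L^2$ bound.

The functions $r_1(\cdot,y)$ are probability densities that converge pointwise as $y\to o$. By Scheffé's lemma $\|e_y\|_1\to0$, and so $\|e_y\|_2\to0$. The energies are bounded, so (A) gives $\|e_y\|_\infty\to0$. Therefore $d(y)\to0$. ∎

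### 3.2. The martingale

Suppose $g(x)=\mathbb E_xF$ is bounded and integrable. Put $\mu=gm/h$, and let $c$, $w$ and $u=v+w$ be as in the theorem. Let $M$ be the martingale (4) for $\nu=\mu-c\delta_o$. Define
$$D=F-\frac1h\int_0^hg(X_s)\,ds+v(X_h)-v(X_0)+M_h . \tag{9}$$
By (7), $\mathbb E_xD=0$ for all $x$. Summing gives, for $t\in h\mathbb N$,
$$S_t(F)-cL_t=S_t(D)+u(X_0)-u(X_t)+\int_0^tw(X_s)\,ds. \tag{10}$$
Since $w=\int e_y\,\mu(dy)$, Lemma 3, (3) and (5) give
$$\begin{aligned}
\mathcal E_1(w)^{1/2}&\le m(d\,|g|)/h,\\
\|D-F\|_{L^2(\mathbb P_m)}&\le3\|g\|_2+(2h\mathcal E(w))^{1/2},\\
\sup_x\mathbb E_xM_h^2&\le2e\,\kappa(1/h)\,\mathcal E(w).
\end{aligned} \tag{11}$$

**Lemma 4 (law of large numbers).** *If $q$ concentrates and $\|q\|_\infty\to0$, then $S(q(X_0))-h^{-1}m(q)L\to0$ in probability, locally uniformly in time.*

*Proof.* Take $F=q(X_0)$. Then $\mathbb E_mF^2=o(h)$, and $m(d\,q)=o(h)$ by Lemma 3. By (11), (A) and Lemma 1, we have $\|v\|_\infty+\|w\|_\infty\to0$, $\mathbb E_mD^2=o(h)$ and $\sup_x\mathbb E_xD^2\to0$. Lemma 2 and Doob's inequality give $S(D)\to0$. Now use (10) and the continuity of $L$. ∎

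### 3.3. Convergence

Assume (C1) and (C2). By (11), $\mathcal E_1(w)=O(1)$. Lemma 3 and (C2) give
$$\|w\|_2\le\int d(y)\|e_y\|_1^{1/2}\,|\mu|(dy)\to0.$$
Hence $\|w\|_\infty\to0$ by (A). Lemma 1 gives $\|v\|_\infty\to0$. It follows that $\mathbb E_mD^2=O(h)$ and $\sup_x\mathbb E_xD^2\to0$.

We use Jacod's stable limit theorem [9, Theorem IX.7.28], with zero reference martingale. Write $\mathbb E^k$ for conditioning on the past at time $kh$, and $\Delta_kN=N_{(k+1)h}-N_{kh}$. The theorem gives $S(D)\Rightarrow\sqrt V\,W_L$ if, in probability,
$$\sum_k\mathbb E^k(D^{(k)})^2\to VL_t,\qquad \sum_k\mathbb E^k[(D^{(k)})^2;|D^{(k)}|>\varepsilon]\to0,\qquad \sum_k\mathbb E^k[D^{(k)}\Delta_kN]\to0.$$
The sums run over $k<\lfloor t/h\rfloor$. The limits are required for all $t,\varepsilon>0$ and all bounded martingales $N$.

**Step 1: the conditional variance.** We claim that $x\mapsto\mathbb E_xD^2$ concentrates. For the terms of (9) other than $M_h$, this follows from (C1), Lemma 1 and (8).

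For $M_h$, take $\chi\in\mathcal D$ as in (8). By (3),
$$h^{-1}\mathbb E_m[(1-\chi)(X_0)M_h^2]=\Gamma(1-\chi)+o(1).$$
By (5), and since $\chi(o)=1$,
$$\Gamma(1-\chi)=2\mu((1-\chi)w)-2m((1-\chi)w^2)+\mathcal E(w^2,\chi).$$
The first two terms tend to $0$. So does the third, because $\mathcal E(w^2)\le4\|w\|_\infty^2\mathcal E(w)$. This proves the claim.

By Lemma 4, the first sum equals $h^{-1}\mathbb E_m[D^2]\,L_t+o_P(1)$. Step 4 identifies the constant.

**Step 2: the Lindeberg condition.** The jumps of $M$ are at most $2\|w\|_\infty$. Also
$$[M]_h^2\le2\int_0^h\big([M]_h-[M]_s+(\Delta M_s)^2\big)\,d[M]_s.$$
The Burkholder–Davis–Gundy inequality and the Markov property therefore give
$$\mathbb E_x\sup_{s\le h}M_s^4\le C\big(\sup_y\mathbb E_yM_h^2+\|w\|_\infty^2\big)\,\mathbb E_xM_h^2=o(1)\,\mathbb E_xM_h^2, \tag{12}$$
uniformly in $x$. Moreover $D-F-M_h\to0$ uniformly. With (C1), this gives $\mathbb E_m[D^2;|D|>\varepsilon]=o(h)$. By Lemma 2, the second sum tends to $0$ in $L^1$.

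Lemma 2 and (12) also show that the largest oscillation of $M$ over a sampling interval in $[0,T]$ tends to $0$ in probability. By (4), the same is true of $cL$. Hence (10) gives $S(F)-cL-S(D)\to0$ in probability, locally uniformly.

**Step 3: orthogonality.** We show that $\mathbb E_x\sum_k|D^{(k)}\Delta_kN|\to0$ for every square-integrable martingale $N$ with $N_0=0$. This quantity is at most $C\|N_t\|_{L^2}$. By density, we may assume that $N$ has integrable variation or is continuous.

If $N$ has integrable variation, split the sum according to whether $|D^{(k)}|\le\varepsilon$. By Step 2, the upper limit is at most $\varepsilon$ times the expected variation of $N$.

If $N$ is continuous, split the sum using $\chi(X_{kh})$ and $1-\chi(X_{kh})$. By Step 1, Lemma 2 and Cauchy–Schwarz, the upper limit is at most
$$C\Big(\mathbb E_x\int_0^t\chi(X_s)^2\,d\langle N\rangle_s\Big)^{1/2}.$$
Letting $\chi\downarrow1_{\{o\}}$, it remains to show that $N'=\int1_{\{X_s=o\}}\,dN_s$ vanishes.

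Let $\phi$ be in the domain of the Feller generator. The occupation density formula shows that the continuous quadratic variation of the semimartingale $\phi(X)$ does not charge $\{s:\phi(X_s)=\phi(o)\}$. So $N'$ is orthogonal to the martingale part of $\phi(X)$. These martingales generate all square-integrable martingales vanishing at $0$ (Kunita–Watanabe [14]). Hence $N'=0$.

**Step 4: the variance formula.** Put $\nu=c\delta_o+wm$, $A=A^\nu$ and $G=F-A_h$. Then $D=G+u(X_h)-u(X_0)$. Since $\mathbb E_xD=0$ and $m$ is invariant,
$$\mathbb E_mD^2=\mathbb E_mG^2+2\mathbb E_m[Gu(X_h)]. \tag{13}$$
By (3) and the Markov property,
$$\mathbb E_mA_h^2-2\mathbb E_m[A_hu(X_h)]=-2\int_0^h\nu(P_tu-\mathbb E_\cdot A_t)\,dt.$$
By (4), $P_tu-\mathbb E_\cdot A_t=w+P_tv-h^{-1}\int_0^tP_sg\,ds$. The last two terms cancel on integration over $t\in[0,h]$, because
$$\psi(z)\frac{1-e^{-z}}z=\int_0^1\frac{1-e^{-tz}}z\,dt.$$
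Both integrals are continuous in $x$, so the cancellation holds at every point. Therefore
$$\mathbb E_mD^2=\mathbb E_m[F(F-2A_h+2u(X_h))]-2h\,\nu(w).$$
Now $\|A_h-cL_h\|_{L^2(\mathbb P_m)}\le h\|w\|_2$ and $\nu(w)=cw(o)+o(1)$. Hence $h^{-1}\mathbb E_mD^2=V_h+o(1)$.

Finally, suppose $f_h$ is symmetric. Reversibility and (3) give
$$\mathbb E_m[Gu(X_h)]=\mathbb E_m[Gu(X_0)]=\langle(1-P_h)u,u\rangle\ge0.$$
So (13) implies (6). ∎

## 4. Stable processes and skew Brownian motion

The solution of (1) is symmetric with respect to
$$m=m^\circ+\rho\delta_0,\qquad m^\circ(dx)=(1\pm\beta)\sigma_\pm^{-2}\,dx\quad(\pm x>0).$$
Its form is $\frac12\int(1+\beta\operatorname{sgn}x)u'(x)^2dx$. Condition (A) holds, and $A^{\delta_0}$ is the local time in (1).

**Theorem 2.** *Let $X$ be symmetric $\alpha$-stable with $1<\alpha<2$, or solve (1) with $\rho=0$, in which case put $\alpha=2$. Let $F=f(X_0,X_1)$ and $g(x)=\mathbb E_xF$. Assume*
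$$\sup_x\mathbb E_xF^2<\infty,\qquad \mathbb E_mF^2<\infty,\qquad \int|x|^{(\alpha-1)/2}|g(x)|\,dx<\infty.$$
*Put $N=h^{-(1-1/\alpha)}$. Then there is a finite constant $V$ such that*
$$\sqrt N\Big(N^{-1}S\big(f(h^{-1/\alpha}X_0,h^{-1/\alpha}X_h)\big)-m(g)L\Big)\Rightarrow\sqrt V\,W_L.$$

*Proof.* Take $F_h=N^{-1/2}f(h^{-1/\alpha}X_0,h^{-1/\alpha}X_h)$. We have $d(x)^2\le C|x|^{\alpha-1}$. So (C1) and (C2) follow by scaling and dominated convergence.

It remains to show that $h^{-1}\mathbb E_mD^2$ converges. After rescaling (9) to unit time, only its last term depends on $h$. That term is the martingale part of $\bar w_h(X)$ at time $1$, where $\bar w_h=R_h(gm-m(g)\delta_0)$.

By the spectral theorem, $\mathcal E_h(\bar w_h)=\int(z+h)^{-1}\varsigma(dz)$ for a fixed measure $\varsigma$. This equals $\mathcal E_1(w_h)$, which is bounded, so $\int z^{-1}\varsigma(dz)<\infty$. Hence, as $h,h'\to0$,
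$$\mathcal E(\bar w_h-\bar w_{h'})=\int z\Big(\frac1{z+h}-\frac1{z+h'}\Big)^2\varsigma(dz)\to0.$$
By (5), the rescaled variables $D$ are Cauchy in $L^2(\mathbb P_m)$. ∎

**Sharpness.** Take Brownian motion from $0$ and $f(x)=|x|^{-1-\gamma}1_{\{|x|>1\}}$, with $0<\gamma<1/2$. By (9) without $M_h$, and Lemmas 1 and 2, replacing the sum by a time integral costs $O_P(h^{1/4})$. The remaining error is
$$h^{\gamma/2}\int_{|x|>\sqrt h}|x|^{-1-\gamma}(L_t^x-L_t^0)\,dx.$$
By Hölder continuity of local time, the integral converges. Its limit has negative mean, so the rate $h^{1/4}$ fails. Thus no moment order below $1/2$ suffices.

## 5. Diffusions with arbitrary scale and speed

Let $I$ be a closed interval with $o=0$ in its interior. Let $X$ be the diffusion on $I$ in natural scale, with speed measure $m$ and $\mathcal E(u)=\int u'^2dx$, reflected at finite endpoints. We assume only that
$$\inf_{x\in I}m([x-\varepsilon,x+\varepsilon])>0\quad\text{for every }\varepsilon>0.$$
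Then (A) follows from $u(x)^2\le2\varepsilon\mathcal E(u)+2\|u\|_2^2/m([x-\varepsilon,x+\varepsilon])$. Also $d(x)^2\le|x|$.

The assumption is automatic for compact $I$. Any regular diffusion, put in natural scale, agrees with such a process until it leaves a given compact interval in the interior of its state space. So the limit theorems of this section hold for every regular diffusion up to that exit time, with constants computed for the reflected process.

### 5.1. Classical facts

Let $I_+$ and $I_-$ be the strictly positive and strictly negative parts of $I$. Put $I_0=\{0\}$ and $b=m(I_0)$. Let $\tau$ be the hitting time of $0$, and define
$$\varphi_\lambda(x)=\mathbb E_xe^{-\lambda\tau},\qquad \Phi_i(\lambda)=\lambda\int_{I_i}\varphi_\lambda\,dm,\qquad \Phi=\Phi_0+\Phi_++\Phi_-.$$
Thus $\Phi_0(\lambda)=b\lambda$ and $\Phi_\pm(\lambda)=o(\lambda)$. We use these facts [7; 12; 19].

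* $X$ has a jointly continuous symmetric density $p_t(x,y)$ with respect to $m$. The function $p(t)=p_t(0,0)$ is decreasing, with Laplace transform $1/\Phi$. For $xy\le0$, $r_\lambda(x,y)=\varphi_\lambda(x)\varphi_\lambda(y)/\Phi(\lambda)$.
* The functions $\Phi_\pm$ are complete Bernstein functions: $\Phi_\pm(\lambda)=\int\frac\lambda{\lambda+\xi}\,\varsigma_\pm(d\xi)$ for measures $\varsigma_\pm$ on $[0,\infty)$. The function $(1/\Phi_++1/\Phi_-)^{-1}$ is also a complete Bernstein function.
* $\Phi_\pm(\lambda)$ is the minimum of $\int_{I_\pm}u'^2dx+\lambda\int_{I_\pm}u^2dm$ subject to $u(0)=1$.

The last fact gives, as $\lambda\to\infty$,
$$\Phi_\pm(\lambda)\asymp\inf_{0<r\le r_0}\big(r^{-1}+\lambda m_\pm(r)\big)\to\infty,\qquad m_\pm(r)=m(I_\pm\cap[-r,r]), \tag{14}$$
for any small fixed $r_0$. For the upper bound, use $u=(1-|x|/r)^+$. For the lower bound, stop at the first point where $u=1/2$.

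Integrating $d\varphi_\lambda'=\lambda\varphi_\lambda\,dm$ by parts on each side gives
$$\lambda\int|x|\,\varphi_\lambda(x)\,m(dx)\le2. \tag{15}$$

If $j\ge0$ is increasing and concave, with Laplace transform $\hat j$, then
$$j(h)\asymp h^{-1}\hat j(1/h) \tag{16}$$
with absolute constants. Indeed, $j(t)/j(h)$ lies between $\min(1,t/h)$ and $\max(1,t/h)$.

Finally, let $\Sigma=\{|\arg\lambda|\le3\pi/4\}$. For $\lambda\in\Sigma$, the number $\lambda/(\lambda+\xi)$ has argument between $0$ and $\arg\lambda$, and modulus comparable to $|\lambda|/(|\lambda|+\xi)$. Hence, with absolute constants,
$$|\Phi_i(\lambda)|\asymp\Phi_i(|\lambda|),\qquad|\Phi(\lambda)|\asymp\Phi(|\lambda|)\qquad(\lambda\in\Sigma). \tag{17}$$
We invert Laplace transforms along $\mathcal C_t$, the boundary of $\Sigma\cap\{|\lambda|\ge1/t\}$. This is valid for a transform that is holomorphic and bounded on that region: divide by $\lambda^2$, deform the Bromwich contour, and differentiate twice.

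### 5.2. Bounded statistics and crossings

**Lemma 5.** *Suppose $|F_h|\le1$, $\mathbb E_x|F_h|\le C\varphi_{1/h}(x)$, and $h^{-1}\mathbb E_m|F_h|\le N_h$ with $N_h\to\infty$. Then Theorem 1 applies to $F_h/\sqrt{N_h}$, and $\limsup V_h$ is bounded in terms of $C$ alone.*

*Proof.* By (15), $h^{-1}\mathbb E_m|X_0F_h|\le2C$. So $h^{-1}\mathbb E_m[|F_h|;|X_0|>\delta]\le2C/\delta$. By Cauchy–Schwarz, $h^{-1}\mathbb E_m[|X_0|^{1/2}|F_h|]\le(2CN_h)^{1/2}$. These bounds give (C1) and (C2), and (11) bounds the variance. ∎

**Theorem 3.** *Let $C^h=S(1_{\{X_0X_h<0\}})$ be the number of observed crossings, and let $\gamma_h=h^{-1}\mathbb P_m(X_0X_h<0)$. If $b=0$, then*
$$\gamma_h\asymp\min\{\Phi_+(1/h),\Phi_-(1/h)\}\to\infty.$$
*Whenever $\gamma_h\to\infty$,*
$$\frac{C^h-\gamma_hL}{\sqrt{V_h\gamma_h}}\Rightarrow W_L,\qquad a_1\le\liminf V_h\le\limsup V_h\le a_2.$$
*Here $V_h$ is given by Theorem 1, and $a_1,a_2\in(0,\infty)$ do not depend on the diffusion.*

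*Proof.* The function $t\mapsto\mathbb P_m(X_0<0<X_t)$ has Laplace transform $\lambda^{-2}\Phi_+\Phi_-/\Phi$. If $b=0$, then $\Phi_+\Phi_-/\Phi$ is a Bernstein function, so this function of $t$ is increasing and concave. Now (16) gives the order of $\gamma_h$.

Let $f=1_{\{X_0X_h<0\}}$. Then $\mathbb E_xf\le\mathbb P_x(\tau\le h)\le e\varphi_{1/h}(x)$. So Lemma 5 applies with $N_h=\gamma_h$, and it gives $a_2$.

For the lower bound, (6) and Cauchy–Schwarz give
$$V_h+o(1)\ge\frac{\mathbb E_m(f-\gamma_hL_h)^2}{h\gamma_h}\ge\big(1-h^{-1}\mathbb E_m[fL_h]\big)^2 .$$
Put $\pi_\pm(t)=\mathbb P_0(X_t\in I_\pm)$. By (3),
$$\mathbb E_m[fL_h]=\int_0^h\big(\pi_+(s)\pi_-(h-s)+\pi_-(s)\pi_+(h-s)\big)\,ds.$$
The integrand is at most $1$ everywhere, and at most $1/2$ at $s=h/2$.

The Laplace transform of $\pi_\pm$ is $\Phi_\pm/(\lambda\Phi)$. Inverting along $\mathcal C_t$ and using (17) gives $|\pi_\pm'(t)|\le C/t$, with $C$ absolute. So the integrand is at most $3/4$ on a fixed proportion of $[0,h]$. This gives $a_1$. The convergence follows from Theorem 1 by passing to subsequences. ∎

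For example, if $b=0$ and $m_\pm(r)\asymp r^a$, the relative error has exact order $h^{1/(2+2a)}$. This is $h^{1/4}$ for any measurable volatility bounded above and below. It is $h^{(2-\delta)/4}$ for a skew Bessel process of dimension $\delta\in(0,2)$.

## 6. Efficient estimation at the threshold

We keep the setting of Section 5. For positive $\theta=(\theta_0,\theta_+,\theta_-)$, consider the diffusion with speed measure $\sum_i\theta_i1_{I_i}m$ and form $\sum_\pm\theta_\pm\int_{I_\pm}u'^2dx$. Away from $0$ it moves like $X$. At $0$ its generator $\mathcal A$ satisfies Feller's interface condition
$$\theta_+u'(0+)-\theta_-u'(0-)=\theta_0\,b\,\mathcal Au(0).$$
So $\theta$, up to a common factor, encodes skewness and stickiness. We consider two cases.

* **(S)** $b>0$. We fix $\theta_0=1$ and estimate $(\theta_+,\theta_-)$.
* **(D)** $b=0$, and $m_\pm(2r)\le Km_\mp(r)$ for some $K\ge1$ and all small $r$. We fix $\theta_-=1$ and estimate $\theta_+$.

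Write $*$ for the fixed index. The process starts at $0$, so $L_T>0$ almost surely.

Let $\ell_\theta(X_0,X_h)$ be the one-step likelihood ratio with respect to $\theta=\mathbf1$, and let $\Lambda_h(\theta)=S_T(\log\ell_\theta)$. Define
$$J_\pm=h^{-1}\mathbb P_m(X_0\in I_\pm,\ \tau\le h)\ \text{ in case (S)},\qquad J_+=h^{-1}\mathbb E_m(\partial_{\theta_+}\ell_\theta|_{\mathbf1})^2\ \text{ in case (D)}.$$
Let $J$ be the diagonal matrix with these entries. Define a preliminary estimator and its Newton correction by
$$T_i=\frac{S_T\big((1_{I_i}\varphi_{1/h})(X_0)\big)}{\Phi_i(1/h)},\qquad\tilde\theta_i=\frac{T_i}{T_*},\qquad\hat\theta=\tilde\theta-\big(\nabla^2\Lambda_h(\tilde\theta)\big)^{-1}\nabla\Lambda_h(\tilde\theta).$$
They are defined arbitrarily when these formulas make no sense.

Any member of the family can serve as the reference process. The hypotheses are unchanged and the estimators are equivariant under this change. So we may take the true parameter to be $\mathbf1$.

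**Theorem 4.** *In cases (S) and (D), $J_i\asymp\Phi_i(1/h)$. Locally uniformly in $z$,*
$$\Lambda_h(\mathbf1+J^{-1/2}z)=z\cdot\Delta_h-\tfrac12L_T\sum_iz_i^2+o_P(1),\qquad\Delta_h\Rightarrow\sqrt{L_T}\,Z, \tag{18}$$
*where $Z$ is a standard normal vector independent of $X$. Moreover,*
$$J^{1/2}(\hat\theta-\mathbf1)=\Delta_h/L_T+o_P(1)\ \Rightarrow\ Z/\sqrt{L_T}.$$

Property (18) is LAMN. By Jeganathan's theorem [10], it implies that every estimator has local asymptotic minimax risk at least $\mathbb E\,l(Z/\sqrt{L_T})$, for each bounded continuous bowl-shaped loss $l$. An estimator with the expansion $\Delta_h/L_T+o_P(1)$ attains this bound. So $\hat\theta$ is optimal in both rate and constant.

*Proof.* **Step 1: the likelihood.** Let $\eta_x$ be the law of $\tau$ under $\mathbb P_x$. Let $p_\theta$ have Laplace transform $1/\Phi_\theta$, where $\Phi_\theta=\sum_i\theta_i\Phi_i$. By the strong Markov property and symmetry, for $y\in I_i$,
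$$\mathbb P^\theta_x(\tau\le h,\ X_h\in dy)=\theta_i\,k_\theta(x,y)\,m(dy),$$
where
$$k_\theta(x,y)=\iint_{s+t<h}p_\theta(h-s-t)\,\eta_x(ds)\,\eta_y(dt). \tag{19}$$
The process killed at $0$ does not depend on $\theta$. With $\Pi(x,y)=\mathbb P_x(\tau\le h\mid X_h=y)$, we obtain
$$\ell_\theta(x,y)=1+\Pi(x,y)\Big(\theta_i\frac{k_\theta(x,y)}{k_{\mathbf1}(x,y)}-1\Big),\qquad y\in I_i. \tag{20}$$

**Step 2: dependence on $\theta$.** We first show that, for small $t$,
$$p(t)\ge\frac c{t\,\Phi(1/t)}. \tag{21}$$
For each $A$ there is $K'$ such that $\Phi(K'\lambda)\ge A\Phi(\lambda)$ for large $\lambda$. In case (S) this holds because $\Phi(\lambda)\sim b\lambda$. In case (D), the infima $\phi_\pm$ in (14) satisfy
$$2\phi_\pm(\lambda)\le\phi_\mp(2K\lambda)\le2K\phi_\mp(\lambda)$$
for large $\lambda$. Iteration proves the assertion, and we also get $\Phi_+\asymp\Phi_-$.

By (16), $\int_0^tp\asymp1/\Phi(1/t)$. So for a suitable $K'$ and small $t$,
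$$K'tp(t)\ge\int_t^{K't}p\ge\int_0^tp.$$
This proves (21).

Now let $\theta$ be complex and close to $\mathbf1$. By (17), on $\Sigma$,
$$\Big|\frac1{\Phi_\theta(\lambda)}-\frac1{\Phi(\lambda)}\Big|\le C\sum_i|\theta_i-1|\frac{\Phi_i(|\lambda|)}{\Phi(|\lambda|)^2}.$$
On $\mathcal C_t$ we have $\Phi_i(|\lambda|)\le t|\lambda|\Phi_i(1/t)$ and $\Phi(|\lambda|)\ge\Phi(1/t)$. The inversion integral therefore extends $p_\theta(t)$ holomorphically to a fixed complex neighbourhood of $\mathbf1$. Together with (21), it gives
$$\Big|\frac{p_\theta(t)}{p(t)}-1\Big|\le C\sum_i|\theta_i-1|\frac{\Phi_i(1/t)}{\Phi(1/t)}.$$
Insert this in (19), and note that $t\Phi_i(1/t)$ is increasing. We obtain
$$\Big|\frac{k_\theta}{k_{\mathbf1}}-1\Big|\le\begin{cases}C\sum_\pm|\theta_\pm-1|\,h\Phi_\pm(1/h)&\text{in case (S)},\\ C|\theta_+-1|&\text{in case (D)}.\end{cases} \tag{22}$$

**Step 3: the score.** Put $F^i=J_i^{-1/2}\partial_{\theta_i}\ell_\theta|_{\mathbf1}$, and write
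$$\ell_{\mathbf1+J^{-1/2}z}=1+z\cdot F+R^z.$$
The identity $\mathbb E_x\ell_\theta=1$ extends to complex $\theta$, so $\mathbb E_xF^i=\mathbb E_xR^z=0$. Let $R$ be the supremum of $|R^z|$ over any fixed complex polydisc. We claim that
$$|F^i|+R\le o(1)\,\Pi,\qquad h^{-1}\mathbb E_m[F^iF^j]\to\delta_{ij},\qquad\mathbb E_mR^2=o(h). \tag{23}$$
In both cases, reversibility and (16) give
$$\mathbb E_m[\Pi;X_h\in I_i]=\mathbb P_m(X_0\in I_i,\ \tau\le h)\asymp h\Phi_i(1/h). \tag{24}$$

*Case (D).* By (20), (22) and Cauchy's estimates, the first two derivatives of $\ell_\theta$ are $O(\Pi)$ near $\mathbf1$. So $J_+\le C\Phi(1/h)$.

For $x<0<y$ we have $\Pi(x,y)=\Pi(y,x)=1$. Since $k_\theta$ is symmetric, (20) shows that the scores at $(x,y)$ and $(y,x)$ differ by exactly $1$. Their squares sum to at least $1/2$, so $J_+\ge\gamma_h/4$. Theorem 3 then gives $J_+\asymp\Phi(1/h)$. As $R\le C\Pi/J_+$, (23) follows.

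*Case (S).* By (24), $J_\pm\asymp\Phi_\pm(1/h)$. So $J_\pm\to\infty$ and $hJ_\pm\to0$. By (20) and (22),
$$\ell_{\mathbf1+J^{-1/2}z}-1=\Pi\sum_\pm z_\pm J_\pm^{-1/2}1_{I_\pm}(X_h)+O\big(\Pi\,h\sqrt{J_++J_-}\big).$$
By Cauchy's estimates, the linear part of the error satisfies the same bound. The square of this bound has $\mathbb P_m$-integral $O(h^2(J_++J_-))=o(h)$.

It remains to show that $\mathbb E_m[\Pi^2;X_h\in I_\pm]\sim hJ_\pm$. The upper bound follows from (24). Since $\Pi(0,y)=1$, (19) gives the lower bound
$$b\,\mathbb P_0(X_h\in I_\pm)\ge b\,p(h)\,hJ_\pm.$$
Finally, $bp(h)\to1$ because $\Phi(\lambda)\sim b\lambda$. This proves (23).

**Step 4: LAMN.** By (15), $\mathbb E_m[\Pi;|X_0|>\delta]=O(h)$. With (23), this shows that each $F^i$ satisfies (C1). Condition (C2) is trivial because $\mathbb E_xF^i=0$. Theorem 1 gives
$$\Delta_h:=S_T(F)\Rightarrow\sqrt{L_T}\,Z.$$

By Lemma 4 and polarisation, the compensator of $S_T(F^iF^j)$ tends to $\delta_{ij}L_T$. The compensated sum tends to $0$ in $L^2$, by (23) and Lemma 2. So $S_T(F^iF^j)\to\delta_{ij}L_T$ in probability.

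Lemma 2 also gives $\mathbb E_0|S_T(R^z)|^2\le\mathbb E_0S_T(R^2)\to0$. Since $S_T(R^z)$ is holomorphic in $z$, Cauchy's formula shows that its supremum on any smaller polydisc tends to $0$ in $L^2$. Expanding the logarithm to second order now proves (18), locally uniformly for complex $z$.

**Step 5: the estimator.** By Lemma 5, $T_i=L_T+O_P(\Phi_i(1/h)^{-1/2})$. Since $\Phi_*\ge c\Phi_i$ at infinity, $\tilde z=J^{1/2}(\tilde\theta-\mathbf1)$ is bounded in probability.

Because (18) holds for complex $z$, it can be differentiated. In the coordinate $z$, the gradient of $\Lambda_h$ is $\Delta_h-L_Tz+o_P(1)$ and the Hessian is $-L_T\,\mathrm{Id}+o_P(1)$, locally uniformly. One Newton step from $\tilde z$ therefore gives $\Delta_h/L_T+o_P(1)$. ∎

## 7. Explicit results at a sticky threshold

Let $X$ solve (1) with $\rho>0$. Let $P_t^\dagger$ be the semigroup killed at $0$, and put $\omega(x)=\mathbb P_x(\tau\le1)$. Define the measure
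$$Q(dx,dy)=m^\circ(dx)\,\mathbb P_x(X_{1\wedge\tau}\in dy)+\delta_0(dx)\,\omega(y)\,m^\circ(dy).$$
These objects are explicit Brownian quantities and do not depend on $\rho$.

**Theorem 5.** *Suppose $f(0,0)=0$ and $|f(x,y)|\le\bar f(x)e^{a|y-x|}$, where $\bar f$ is bounded and $\int|x|\bar f(x)\,dx<\infty$. Put*
$$g(x)=\mathbb E_xf(x,X_{1\wedge\tau}),\qquad U=\sum_{k\ge0}P_k^\dagger g,\qquad\tilde f(x,y)=f(x,y)+U(y)-U(x).$$
*Then $Q(\tilde f^2)<\infty$ and*
$$h^{-1/4}\Big(\sqrt h\,S\big(f(X_0/\sqrt h,X_h/\sqrt h)\big)-Q(f)L\Big)\Rightarrow\sqrt{Q(\tilde f^2)}\;W_L.$$

*Proof.* **The corrector.** The killed density is a difference of two Gaussian densities. Each is unimodal in $t$ and bounded for $t\ge1$. So its sum over integer times $k\ge1$ is at most the killed Green function plus a constant, hence at most $C(1+|y|)$. Since $|g|\le C\bar f$, the series for $U$ converges and its partial sums $U_n$ are uniformly bounded. Moreover $U(0)=0$, and
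$$\int\mathbb E_x\big(U_n(X_{1\wedge\tau})-U_n(x)\big)^2m^\circ(dx)\le2\langle U_n,(1-P_1^\dagger)U_n\rangle\le4\|U_n\|_\infty\|g\|_1.$$
By Fatou's lemma, $Q(\tilde f^2)<\infty$. The sums of $f$ and of $\tilde f$ along the observations differ by a bounded amount, so we may work with $\tilde f$.

**Rescaling.** The process $Y_t=X_{ht}/\sqrt h$ solves (1) with stickiness $1/\varepsilon$, where $\varepsilon=\sqrt h/\rho$. Its speed measure is $m_Y=m^\circ+\varepsilon^{-1}\delta_0$, and $p^Y(t)=\varepsilon\,\mathbb P_0(Y_t=0)\le\varepsilon$. By (19), $\mathbb P_0(Y_t\ne0)\le\varepsilon\,m^\circ(\omega)$ for $t\le1$. So $\varepsilon(1-C\varepsilon)\le p^Y\le\varepsilon$ on $(0,1]$.

Let $Q_h$ be the law of $(Y_0,Y_1)$ under $\mathbb P_{m_Y}$, with the atom at $(0,0)$ removed. Using (19) again,
$$|Q_h-Q|\le C\varepsilon\,(\delta_0+\omega m^\circ)^{\otimes2}. \tag{25}$$
The measure on the right has Gaussian tails. The increments of $Y$ have exponential moments uniformly in $h$ and in the starting point, since $Y$ in natural scale is a martingale with bounded volatility. Hence $F_h=h^{1/4}\tilde f(Y_0,Y_1)$ satisfies (C1), and
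$$h^{-1}\mathbb E_mF_h^2=Q_h(\tilde f^2)\to Q(\tilde f^2).$$

**The variance.** By construction, $\mathbb E_x\tilde f(x,Y_{1\wedge\tau})=0$. Therefore
$$\tilde g(x):=\mathbb E_x\tilde f(x,Y_1)=\mathbb E_x\big[\tilde f(x,Y_1)-\tilde f(x,0);\ \tau\le1,\ Y_1\ne0\big].$$
By (19), $|\tilde g(x)|\le C\varepsilon e^{-|x|}$. In the original variables, $|g_h(x)|\le Ch^{3/4}e^{-|x|/\sqrt h}$. So (C2) holds, and both $m(d\,|g_h|)$ and $\|g_h\|_2^2$ are $o(h)$. By (11), $V_h\to Q(\tilde f^2)$.

**The centring.** Since $\sum_kP_k^\dagger\omega=1$ away from $0$, symmetry gives $m^\circ(\omega U)=m^\circ(g)$. By (25) and the bound on $\tilde g$,
$$h^{1/4}c_h=m_Y(\tilde g)=\int\big(f(0,y)+U(y)\big)\omega(y)\,m^\circ(dy)+O(\varepsilon)=Q(f)+O(\sqrt h).$$
Theorem 1 completes the proof. ∎

### Efficient estimators in closed form

Let $K_0=S_T(1_{\{X_0=0\}})$ count the observed zeros. Let $K_\pm=S_T(1_{\{X_0=0,\ \pm X_h>0\}})$ count the observed departures from zero to each side. Define
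$$\hat a_\pm=\sigma_\pm\sqrt{\frac\pi{2h}}\,\frac{K_\pm}{K_0},\qquad\hat\beta=\frac{\hat a_+-\hat a_-}{\hat a_++\hat a_-},\qquad\hat\rho=\frac2{\hat a_++\hat a_-}.$$

**Corollary.** *For $X_0=0$, the estimator $(\hat\beta,\hat\rho)$ has the optimal limit law of Theorem 4. In particular, when $\sigma_\pm=1$,*
$$h^{-1/4}\big(\hat\beta-\beta,\ \hat\rho-\rho\big)\ \Rightarrow\ \frac{(\pi/8)^{1/4}}{\sqrt{L_T}}\Big(\sqrt{1-\beta^2}\,Z_1,\ \rho Z_2\Big).$$

*Proof.* Apply Theorem 5 to linear combinations of $f_\pm=1_{\{x=0,\ \pm y>0\}}$. Here $U=0$, $f_+f_-=0$, and
$$q_\pm:=Q(f_\pm)=Q(f_\pm^2)=\sqrt{2/\pi}\,(1\pm\beta)/\sigma_\pm.$$
Lemma 5 gives $hK_0=\rho L_T+O_P(\sqrt h)$. With $a_\pm=(1\pm\beta)/\rho$, it follows that, jointly,
$$(q_\pm/\sqrt h)^{1/2}\,(\hat a_\pm/a_\pm-1)\Rightarrow Z_\pm/\sqrt{L_T}.$$
In Theorem 4, the parameter $\theta_\pm$ multiplies $a_\pm$, and $J_\pm=q_\pm/\sqrt h$. So this is the optimal law. The delta method gives the stated limit. ∎

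If the volatilities $\sigma_\pm$ are unknown, any estimators with error $o_P(h^{1/4})$ may replace them without changing the limit.

**The crossing statistic of [4].** Take $\beta=0$, $\sigma_\pm=1$ and $f=1_{\{xy\le0,\ (x,y)\ne(0,0)\}}$. Then $U=1_{\{x\ne0\}}$, and $\tilde f=2\cdot1_{\{x=0\}}$ holds $Q$-almost everywhere. Hence
$$Q(f)=4\sqrt{2/\pi},\qquad Q(\tilde f^2)=8\sqrt{2/\pi}.$$
The first constant recovers the law of large numbers in [4], and the second gives its fluctuations. Since $Q(\tilde f^2)/Q(f)^2=\sqrt{\pi/8}$, the crossing estimator of $\rho$ proposed there also has the optimal limit law.

**Scope.** Symmetry is used throughout, so non-symmetric Lévy processes are not covered. Theorem 4 assumes that the threshold and the motion away from it are known. We do not know whether LAMN holds at every non-sticky point without condition (D).

## References

1. R. Altmeyer, J. Chorowski, *Estimation error for occupation time functionals of stationary Markov processes*, arXiv:1610.05225.
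2. C. Amorino, A. Jaramillo, M. Podolskij, *Optimal estimation of local time and occupation time measure for an α-stable Lévy process*, arXiv:2210.07672.
3. A. Anagnostakis, S. Mazzonetto, *Sticky-threshold diffusions, local time approximation and parameter estimation*, arXiv:2403.08754.
4. A. Anagnostakis, S. Mazzonetto, *On the number of crossings and bouncings of a diffusion at a sticky threshold*, arXiv:2411.08846.
5. A. N. Borodin, *On the character of convergence to Brownian local time I, II*, Probab. Theory Related Fields 72 (1986).
6. M. Fukushima, Y. Oshima, M. Takeda, *Dirichlet Forms and Symmetric Markov Processes*, 2nd ed., de Gruyter, 2011.
7. K. Itô, H. P. McKean, *Diffusion Processes and their Sample Paths*, Springer, 1965.
8. J. Jacod, *Rates of convergence to the local time of a diffusion*, Ann. Inst. H. Poincaré Probab. Statist. 34 (1998).
9. J. Jacod, A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed., Springer, 2003.
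10. P. Jeganathan, *Some asymptotic properties of risk functions when the limit of the experiment is mixed normal*, Sankhyā A 45 (1983).
11. C. Kipnis, S. R. S. Varadhan, *Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions*, Comm. Math. Phys. 104 (1986).
12. S. Kotani, S. Watanabe, *Krein's spectral theory of strings and generalized diffusion processes*, Lecture Notes in Math. 923, Springer, 1982.
13. A. M. Kulik, *A limit theorem for the number of sign changes for a sequence of one-dimensional diffusions*, Theory Stoch. Process. 14 (2008), no. 2, 79–92.
14. H. Kunita, S. Watanabe, *On square integrable martingales*, Nagoya Math. J. 30 (1967).
15. A. Lejay, S. Mazzonetto, *Maximum likelihood estimator for skew Brownian motion: the convergence rate*, arXiv:2302.02954.
16. A. Lejay, E. Mordecki, S. Torres, *Is a Brownian motion skew?*, Scand. J. Stat. 41 (2014).
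17. S. Mazzonetto, *Rates of convergence to the local time of oscillating and skew Brownian motions*, arXiv:1912.04858.
18. C. Y. Robert, *How large is the jump discontinuity in the diffusion coefficient of a time-homogeneous diffusion?*, Econometric Theory 39 (2023).
19. R. Schilling, R. Song, Z. Vondraček, *Bernstein Functions*, 2nd ed., de Gruyter, 2012.
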